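# Measure of the Regular Regimes of the Harmonic Three-Mass System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three equal masses joined by equal springs of finite rest length can turn in the plane with zero angular momentum. Simulations and a truncated normal form indicate that the motion is regular at very low and very high energy. We prove quantitative theorems in both limits. At every small energy $E$, invariant tori fill the energy surface except for a fraction at most $e^{-c/\sqrt E}$, despite the 1:1 resonance. On most tori the triangle turns forever at a non-zero mean rate. On the others, which occupy a fraction asymptotic to $\frac{8}{5\pi}\sqrt{23E/14}$, its orientation stays bounded forever. On every trajectory, regular or not, the angular velocity changes by only $O(E^{3/2})$ over an exponentially long time. At all high energies, invariant tori fill a fraction of the energy surface that is bounded away from zero, and the mean Lyapunov exponent is $O(E^{-1/2})$.

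## I. Introduction

Saporta Katz and Efrati [1] found that the symmetric harmonic three-mass system passes through several kinds of rotational motion as its energy grows. At zero angular momentum the triangle first turns at a steady mean rate, then performs a Lévy walk, and then a random walk. In a second paper [2] they studied the regular motion at the two ends of the energy range. At low energy they computed a Birkhoff normal form to degree six, identified rotating and non-rotating families of trajectories, and checked the Kolmogorov–Arnold–Moser (KAM) conditions for the quartic truncation. At high energy they compared simulations with the system of zero rest length, leaving a perturbative analysis open. Later work includes an electronic realization of the system [3] and a study of its two-center limit [4].

These results do not say how much of the phase space is regular. The quartic truncation has a remainder that is a power of $E$, and it does not contain the non-rotating islands at all. General theory does not settle the question either. The exponentially small bound of Delshams and Gutiérrez [5] on the complement of the tori near an equilibrium requires Diophantine frequencies, whereas here they are $1,1,\sqrt2$. Biasco and Chierchia count tori inside resonances as well, for generic mechanical systems on a torus. They obtain an exponential bound in two degrees of freedom [6] and essentially a power law in three or more [7], as conjectured in [8].

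In this work we prove an exponential bound for the three-mass system, which has three degrees of freedom, on each low energy surface. The main step is to show that its normal form is non-degenerate everywhere, on both sides of the separatrices and arbitrarily close to them. Section II describes the system and states the results. Section III treats low energies. Section IV treats high energies, for which we know of no earlier proof that invariant tori exist. Section V discusses what remains open. The normal form is constructed in the appendices.

## II. The Harmonic Three-Mass System

Three masses $m$ move in the plane with potential energy $\frac k2\sum_j(r_j-L)^2$, where $r_j$ is the side opposite to mass $j$. We take $m=L=1$ and $k=2/3$. Energy is then measured in units of $E_s=\frac32kL^2$, and time in units of $\sqrt{2m/3k}$.

With the center of mass fixed and $\omega=e^{2\pi i/3}$, write the complex positions as
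$$\frac{e^{i\theta}}{\sqrt3}\left(\rho\,\omega^j-\zeta\,\omega^{-j}\right),\qquad \rho>0,\quad\zeta\in\mathbb C .$$
This is the Eckart frame [9]. The kinetic energy is $\frac12(\dot\rho^2+\rho^2\dot\theta^2+|\dot\zeta+i\dot\theta\zeta|^2)$, so
$$H=\frac{p_\rho^2+|p_\zeta|^2}{2}+\frac{(J-\ell)^2}{2\rho^2}+U,\qquad U=\frac13\sum_j\left(|\rho+\omega^j\zeta|-1\right)^2. \tag{1}$$
Here $J$ is the total angular momentum and $\ell=\operatorname{Im}(\bar\zeta p_\zeta)$. As in [1,2] we study $J=0$, where
$$\dot\theta=-\ell/\rho^2. \tag{2}$$

Let $\Sigma_E$ be the surface $H=E$, $J=0$ modulo rotations, and let $\mu_E$ be its normalized Liouville measure. At low energy $\Sigma_E$ has two mirror-image components, and we keep the one near $\rho=1$, $\zeta=0$. There the direction of each side differs from $\theta$ by a constant plus $O(\sqrt E)$. Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and independent of $E$.

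**Theorem 1.** For every sufficiently small $E>0$, the surface $\Sigma_E$ contains disjoint sets $\mathcal R_+,\mathcal R_-,\mathcal B$, each a union of analytic invariant three-tori with Diophantine frequencies, such that:

1. The rest of $\Sigma_E$ has measure at most $e^{-c/\sqrt E}$.
2. On each torus there is a number $\Omega$ for which $\theta(t)-\Omega t$ is bounded for all $t$. On $\mathcal R_\pm$ we have $\pm\Omega>0$, and on $\mathcal B$ we have $\Omega=0$.
3. The non-rotating fraction and the mean square displacement satisfy
$$\mu_E(\mathcal B)=\frac{8}{5\pi}\sqrt{\frac{23E}{14}}\,\big(1+O(E)\big),\qquad 
\lim_{t\to\infty}\int\frac{(\theta(t)-\theta(0))^2}{t^2}\,d\mu_E=\frac{E^2}{6}\big(1+O(E)\big).$$

**Theorem 2.** For every sufficiently small $E$, every trajectory on $\Sigma_E$ satisfies
$$|\dot\theta(t)-\dot\theta(0)|\le CE^{3/2}\qquad\text{for } |t|\le e^{c/\sqrt E}.$$

Typical values of $\dot\theta$ are of order $E$. A trajectory with $|\dot\theta(0)|>CE^{3/2}$ cannot reverse its rotation during this time, even if it is chaotic. This is an estimate of Nekhoroshev type [10].

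**Theorem 3.** For every sufficiently large $E$, invariant three-tori with quasi-periodic motion fill a subset of $\Sigma_E$ of measure at least $c$. As $E\to\infty$, the largest Lyapunov exponent $\lambda$ satisfies
$$\int\lambda\,d\mu_E\le\frac{32+o(1)}{3\pi\sqrt E}.$$

## III. Low Energy Regime

### A. Normal form with an exponentially small remainder

Put $s=\rho-1$ and introduce the amplitudes
$$\alpha=\tfrac12(\zeta-ip_\zeta),\qquad\beta=\tfrac12(\zeta+ip_\zeta),\qquad\sigma=2^{-3/4}(\sqrt2\,s-ip_\rho).$$
In the linearized motion they are proportional to $e^{it}$, $e^{-it}$ and $e^{i\sqrt2t}$. We have $\ell=|\alpha|^2-|\beta|^2$, and we define
$$N=|\alpha|^2+|\beta|^2,\quad I=|\sigma|^2,\quad\Lambda=\ell^2,\quad P=\frac{N^2-\ell^2}{4},\quad Q=\operatorname{Re}(\alpha\beta)^3 .$$
The Hamiltonian has a threefold symmetry $S$, a reflection $R$ and a time reversal $T$:
$$\begin{aligned}
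S&:(\alpha,\beta)\mapsto(\omega\alpha,\omega\beta),\\
R&:(\alpha,\beta,\theta,J)\mapsto(\bar\beta,\bar\alpha,-\theta,-J),\\
T&:(\alpha,\beta,\sigma,J)\mapsto(\beta,\alpha,\bar\sigma,-J).
\end{aligned}$$
The following statement is proved in Appendices A and B.

**Proposition.** For small $E$ there is an analytic canonical transformation, defined on a complex $\sqrt E$-neighborhood of $\Sigma_E$, that commutes with $S,R,T$ and moves $\alpha,\beta,\sigma,\theta$ by $O(E)$. In the new variables, at $J=0$,
$$H=h(N,I,\Lambda,Q)+O(e^{-c_0/\sqrt E}),\qquad\dot\theta=-\ell\,(1+O(E))+O(e^{-c_0/\sqrt E}), \tag{3}$$
with $c_0>0$. The function $h$ is analytic for $|N|\le4E$, $|I|\le8E$, $|\Lambda|\le16E^2$, $|Q|\le64E^3$, and there
$$h=N+\sqrt2I+\frac{13\Lambda-5N^2-6\sqrt2NI}{16}-\frac{299}{56}Q+h_*+O(E^4). \tag{4}$$
Here $h_*$ is a fixed homogeneous cubic in $(N,I,\ell)$, even in $\ell$.

The quartic part of (4) agrees with [2] up to normalization. The coefficient of $Q$ differs slightly, as explained in Appendix B. For the rest of this section we use the new variables.

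*Proof of Theorem 2.* The functions $N$, $I$ and $h$ Poisson commute with $h$. By (3) and Cauchy estimates, they change by an exponentially small amount for $|t|\le e^{c_0/(2\sqrt E)}$. Equation (4) then gives $\ell(t)^2-\ell(0)^2=O(E^3)$. Since $\ell$ is continuous in time, $\ell(t)-\ell(0)=O(E^{3/2})$. By (2), the original angular velocity is $-\ell+O(E^{3/2})$. ∎

### B. Phase space of the normal form

Solve $h=E$ for $I$ and write the solution as $\sqrt2I=E-K(N,\Lambda,Q)$. Then
$$K=\left(1-\tfrac38E\right)N+\frac{13\Lambda+N^2}{16}-\frac{299}{56}Q+K_*+O(E^4),$$
where $K_*$ is a homogeneous cubic in $(N,\ell,E)$, even in $\ell$. With $\arg\sigma$ as time, the motion on $h=E$ has Hamiltonian $K/\sqrt2$. On the polydisc of half the size, Cauchy estimates give
$$\begin{gathered}
K_\Lambda=\tfrac{13}{16}+O(E),\qquad K_Q=-\tfrac{299}{56}+O(E),\qquad K_{NN}=\tfrac18+O(E),\\
K_{N\Lambda},K_{NQ}=O(1),\qquad K_{\Lambda\Lambda},K_{\Lambda Q}=O(E^{-1}),\qquad K_{QQ}=O(E^{-2}).
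\end{gathered} \tag{5}$$

Write $\arg\alpha=\chi+\varphi$ and $\arg\beta=\chi-\varphi$. Then $(N,\varphi)$ and $(\ell,\chi)$ are canonical pairs, and $Q=P^{3/2}\cos6\chi$. For fixed $N$, the variables $\ell\in[-N,N]$ and $\chi$ modulo $\pi$ describe a sphere. We denote $K$, regarded as a function of $(N,\ell,\chi)$, by $\mathcal K$. It satisfies
$$\mathcal K_\ell=\ell\left(2K_\Lambda-\tfrac34P^{1/2}K_Q\cos6\chi\right)=\ell\left(\tfrac{13}{8}+O(E)\right). \tag{6}$$
On the equator $\mathcal K=\mathcal E(N,\sin^23\chi)$, where
$$\mathcal E(N,x)=K\!\left(N,0,\tfrac18N^3(1-2x)\right),\qquad\mathcal E_x=\tfrac{299}{224}N^3(1+O(E)). \tag{7}$$

The separatrix $\mathcal K=\mathcal E(N,1)$ therefore divides the sphere into five regions. Above this level lie two *caps*, with $\ell>0$ and $\ell<0$. Below it lie three *islands*, centered on the isosceles vibrations $\ell=0$, $\chi=0,\pm\pi/3$. This is the portrait found in [2].

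We need a precise formula for the island curves $\mathcal K=\mathcal E(N,x)$, $0<x\le1$. Put $y=\sin^23\chi$ and $\Lambda=N^3w$, so that $Q=\frac18N^3(1-Nw)^{3/2}(1-2y)$. Write $\mathcal K-\mathcal E$ as the integral of the gradient of $K$ along a segment in the $(\Lambda,Q)$ plane, and divide by $N^3$. By (5) the equation becomes
$$\tfrac{13}{16}w-\tfrac{299}{224}(x-y)+O(E)=0,$$
and it is analytic for complex $|N|<2E$, $|x|,|y|<2$, $|w|\le10$. By Rouché's theorem it has a unique solution $w$, which vanishes when $x=y$. Hence
$$\ell^2=N^3(x-y)\,W(N,x,y)^2,\qquad W=W_0+O(E),\qquad W_0=\sqrt{23/14}. \tag{8}$$
The function $W$ is analytic for $|N|<2E$ and $|x|,|y|<3/2$. On the real region, its derivatives with respect to $x$, $y$ and $\log N$ are therefore $O(E)$.

In each of the five regions the normal form is integrable. Its actions are $N$ and an action $A$ of the level curve, and $\mathcal K=\hat K(N,A)$. We now show that the Hessian $\hat K''$ is nowhere singular.

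### C. Non-degeneracy in the caps

By symmetry we may take $\ell>0$. By (6), the level $\mathcal K=e$ is a graph $\ell=\ell(N,e,\chi)$. We take $A=\langle\ell\rangle$, where the brackets denote the mean over $\chi$.

A fixed variation of $(N,e)$ induces a variation $v(\chi)$ of $(N,\ell)$, and the variation $\langle v\rangle$ of $(N,A)$. Differentiate the identities $\mathcal K(N,\ell,\chi)=e$ and $\hat K(N,\langle\ell\rangle)=e$ twice in this direction, and eliminate the second variation of $\ell$. Since $1/\hat K_A=\langle1/\mathcal K_\ell\rangle$, the result is
$$\hat K''[\langle v\rangle]=\frac{\langle\mathcal K''[v]/\mathcal K_\ell\rangle}{\langle1/\mathcal K_\ell\rangle}. \tag{9}$$
Here $\mathcal K''$ is the Hessian form in $(N,\ell)$. The chain rule and (5) give
$$\mathcal K''[v]=\tfrac18v_1^2+\tfrac{13}{8}v_2^2+O(E)|v|^2+\tfrac{3}{16}K_QP^{-1/2}(Nv_1-\ell v_2)^2\cos6\chi. \tag{10}$$
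Only the last term could spoil positivity. If $\ell\le N/2$ on the whole curve, that term is $O(N)|v|^2$.

Otherwise $\ell\ge N/3$ on the whole curve, because $d\Lambda/d\chi=-2\ell\mathcal K_\chi/\mathcal K_\ell=O(P^{3/2})$. The last term is then unbounded near the pole, but its mean is small. Indeed, with primes denoting $d/d\chi$ along the curve, (5) and (6) give
$$\Lambda',P',Q'=O(P^{3/2}),\qquad(K_Q)'=O(P^{1/2}),\qquad\ell',(\mathcal K_N)',(\mathcal K_\ell)'=O(NP^{1/2}).$$
Both $v_1$ and $\mathcal K_Nv_1+\mathcal K_\ell v_2$ are constant along the curve, so $v'=O(P^{1/2})|v|$. Write the last term of (10), divided by $\mathcal K_\ell$, as $\Gamma\cos6\chi$. Differentiating any factor of $\Gamma$ gains a factor $P^{1/2}$, so $\Gamma'=O(N^2)|v|^2/\mathcal K_\ell$. Integration by parts yields
$$\langle\Gamma\cos6\chi\rangle=-\tfrac16\langle\Gamma'\sin6\chi\rangle=O(N^2)\,\langle|v|^2/\mathcal K_\ell\rangle .$$

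In both cases the numerator of (9) is at least $\frac1{10}\langle|v|^2/\mathcal K_\ell\rangle$. By the Cauchy–Schwarz inequality this is at least $\frac1{10}|\langle v\rangle|^2/\langle\mathcal K_\ell\rangle$. Using (6), we conclude that throughout the caps
$$\text{both eigenvalues of }\hat K''\text{ are at least }\frac{\min_\chi|\ell|}{20N}. \tag{11}$$

### D. Non-degeneracy in the islands

It suffices to treat the island at $\chi=0$. By (8), its curves are parametrized by an angle $\phi$:
$$\sin3\chi=\sqrt x\sin\phi,\qquad\ell=N^{3/2}\sqrt x\cos\phi\;W(N,x,x\sin^2\phi). \tag{12}$$
The action is
$$A=\frac1{2\pi}\oint\ell\,d\chi=\frac{N^{3/2}}{3}\langle gW\rangle_\phi,\qquad g=\frac{x\cos^2\phi}{\sqrt{1-x\sin^2\phi}} .$$
Direct differentiation shows that $0\le g\le g_x\le(1-x)^{-1/2}$ and $g_{xx}\ge0$. The mean $\bar g(x)=\langle g\rangle_\phi=\frac x2+\frac{x^2}{16}+\cdots$ has positive Taylor coefficients. Thus $\bar g''\ge\frac18$ and $\bar g'\le\frac12+\bar g''\le5\bar g''$.

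These inequalities control the terms containing derivatives of $W$. Differentiating under the integral gives, uniformly for $0<x<1$,
$$\begin{aligned}
A_x&=\tfrac13W_0N^{3/2}\bar g'\,(1+O(E)),&\qquad A_{Nx}&=O(N^{1/2}\bar g'),\\
A_{xx}&=\tfrac13W_0N^{3/2}\bar g''(1+O(E)),& A_{NN}&=O(N^{-1/2}\bar g').
\end{aligned}$$
From (5) and (7) we also have $\mathcal E_{NN}=\frac18+O(E)$, $\mathcal E_{Nx}=O(N^2)$ and $\mathcal E_{xx}=O(N^4)$.

Now differentiate $\mathcal E(N,x)=\hat K(N,A(N,x))$ twice and take determinants:
$$A_x^2\det\hat K''=\det\!\left(\mathcal E''-\frac{\mathcal E_x}{A_x}A''\right)=\det\begin{pmatrix}\frac18+O(E)&O(N^2)\\[2pt]O(N^2)&-\mathcal E_x\dfrac{\bar g''}{\bar g'}(1+O(E))\end{pmatrix}.$$
The product of the diagonal entries dominates. Therefore, throughout the islands,
$$\det\hat K''=-\frac{117}{128}\,\frac{\bar g''}{\bar g'^3}\,(1+O(E)),\qquad|\det\hat K''|\ge\frac{1-x}{6}. \tag{13}$$

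### E. Persistence of the tori

We use Theorem 1 of Biasco and Chierchia [11], with three degrees of freedom and Diophantine exponent 3.

> Let $H_0(p)+f(p,q)$ be real-analytic on the complex $r$-neighborhood of a bounded set $D\subset\mathbb R^3$, times the strip $|\operatorname{Im}q|<s_0\le1$. Put $M=\sup\|H_0''\|$, $\kappa=\inf_D|\det H_0''|/M^3>0$ and $\varepsilon=\sup|f|/(Mr^2)$. If $\varepsilon\le c\kappa^8s_0^{16}$, then analytic Diophantine invariant tori cover $D\times\mathbb T^3$ except for a set of measure at most $C\max(r,\operatorname{diam}D)^3\kappa^{-8}s_0^{-12}\sqrt\varepsilon$. Each torus is a graph over the angles, within $Cr\sqrt\varepsilon/\kappa$ of an unperturbed torus.

All losses in this theorem are powers of the parameters, so the exponentially small remainder in (3) can absorb them.

*Removing the singular sets.* Let $\delta=e^{-c_1/\sqrt E}$, with $c_1$ to be chosen. Discard the points where $N<\delta$, and those where $\mathcal K$ is within $\delta$ of one of the values
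$$E,\qquad\mathcal E(N,0),\qquad\mathcal E(N,1),\qquad K(N,N^2,0).$$
These values correspond to $I=0$, the island centers, the separatrix and the poles.

The surfaces $\Sigma_E$ and $h=E$ are exponentially close in $C^1$, so we may estimate measures on the latter. There the Liouville measure is proportional to
$$(1+O(E))\,dN\,d\ell\,d\chi\,d\varphi\,d\arg\sigma,\qquad|\ell|\le N\le E(1+O(E)). \tag{14}$$
By (6), an interval of length $2\delta$ in $\mathcal K$ corresponds to a set of length $O(\sqrt\delta)$ in $\ell$. The discarded fraction is thus $O(\sqrt\delta/E)$.

*Action-angle variables.* On the remaining set, $N$, $I$ and $P$ are at least $c\delta$. The same holds for $\ell^2$ in the caps, and for $x$ and $1-x$ in the islands.

The angles conjugate to $(N,A)$ come from the generating function $N\varphi+\int\ell\,d\chi$, where in the islands we integrate in $\phi$ using (12). They are obtained from $K$ by a fixed finite number of algebraic operations, differentiations, integrations over a period and inversions. Every denominator, radicand and Jacobian involved is bounded below by a fixed power of $\delta$. In particular, for the angle $\psi$ conjugate to $A$ we have $\partial\psi/\partial\chi=\hat K_A/\mathcal K_\ell$ in the caps. In the islands $\partial\psi/\partial\phi=\hat K_A\chi_\phi/\mathcal K_\ell$, in which the factor $\cos\phi$ cancels.

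Cauchy estimates and the analytic inverse function theorem therefore give an exponent $n$, independent of $E$ and $c_1$, with the following property. The action-angle maps and $\hat K$ extend to complex neighborhoods of radius $\delta^n$, with $\|\hat K''\|\le\delta^{-n}$. By (11) and (13) we may also assume that $|\det\hat K''|\ge\delta^n$ on the real domain.

*Fixing the energy.* Solving the full equation $H=E$ for $I$ gives a Hamiltonian $(\hat K+\tilde f)/\sqrt2$, periodic in the time $\arg\sigma$. On these neighborhoods $\tilde f=O(e^{-c_0/\sqrt E})$. We make it autonomous by a standard device. Introduce a momentum $Y$ conjugate to $\arg\sigma$, and consider
$$\tfrac12\big(\mathcal F+\tilde f/\sqrt2\big)^2,\qquad\mathcal F=Y+\hat K/\sqrt2\in[1,2]. \tag{15}$$
The Hessian determinant of $\mathcal F^2/2$ is $\frac12\mathcal F^2\det\hat K''$. In the caps we also make the fixed linear change of actions to $(N\pm A)/2$, whose angles are $2\pi$-periodic.

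For $c_1/c_0$ small enough, the quoted theorem applies to (15). Its exceptional measure and its displacement of the tori are then smaller than any prescribed power of $\delta$.

Each torus lies in a level set of (15). Forgetting $Y$ therefore maps it onto an invariant torus in $\Sigma_E$. A point of $\Sigma_E$ that lies on no such torus has its entire $Y$-interval in the exceptional set, so the measure bound passes to $\Sigma_E$. Finally, returning to physical time multiplies a Diophantine linear flow by a positive analytic function. Such a flow is analytically conjugate to a linear flow with proportional frequencies.

Let $\mathcal R_\pm$ consist of the tori in the caps $\mp\ell>0$, and $\mathcal B$ of those in the islands. This proves part 1 of Theorem 1.

### F. Rotation of the triangle

On each torus $\dot\theta$ is an analytic function with some mean $\Omega$. The Diophantine condition lets us integrate its Fourier series term by term, so $\theta-\Omega t$ is bounded. The old and new angles $\theta$ differ by $O(E)$ and have the same $\Omega$. In the caps $|\ell|\ge c\sqrt\delta$, which dominates the remainder in (3). Hence $\Omega$ has the sign of $-\ell$.

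In the island at $\chi=0$, the reflection $R$ acts by $\phi\mapsto\phi+\pi$. This adds $\pi A$ to the generating function, so it shifts $\psi$ by $\pi$ and fixes the other angles. Thus $\tilde f$ has period $\pi$ in $\psi$, and in Section III E we may use $2\psi$ as the angle. The resulting tori are graphs of period $\pi$ in $\psi$, so each of them is invariant under $R$.

The reflection commutes with the flow and so preserves the unique invariant probability measure on the torus. It also reverses $\dot\theta$. Hence $\Omega=0$ exactly. In the other two islands we take the images of these tori under $S$. This proves part 2.

Up to an exponentially small error, $\mu_E(\mathcal B)$ is the measure of the islands. By (8) with $x=1$, they are given by $|\ell|<N^{3/2}|\cos3\chi|\,W$. Equation (14) then yields, with relative error $O(E)$,
$$\mu_E(\mathcal B)=\frac{\int_0^E\frac4\pi W_0N^{3/2}\,dN}{\int_0^E2N\,dN}=\frac{8W_0}{5\pi}\sqrt E .$$

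By the ergodic theorem and bounded convergence, the limit in part 3 exists and equals $\int\Omega^2d\mu_E$, where $\Omega$ now denotes the time average of $\dot\theta$. On a cap torus, $\ell$ keeps its sign and $\ell^2$ varies by $O(E^3)$. On an island torus, $\Omega=0$ and $\ell^2=O(E^3)$. In both cases $\Omega^2=\ell^2+O(E^3)$. The limit is therefore
$$\frac1{E^2}\int_0^E\tfrac23N^3\,dN+O(E^3)=\frac{E^2}{6}+O(E^3).$$
This completes the proof of Theorem 1. ∎

## IV. High Energy Regime

### A. The averaged system

Use Jacobi coordinates $q=(q_1,q_2)\in\mathbb C^2$, in which $r_1=\sqrt2|q_1|$ and $r_{2,3}=|q_1\pm\sqrt3q_2|/\sqrt2$. Then
$$H=\tfrac12|p|^2+|q|^2-\tfrac23\Pi(q)+1,\qquad\Pi=r_1+r_2+r_3. \tag{16}$$
The quadratic part is an isotropic oscillator, all of whose orbits are periodic. It is completely degenerate, so the existence of tori is decided by the perimeter $\Pi$.

Put $q=\frac{\sqrt E}{2}(\mathbf A+\mathbf B)$ and $p=i\sqrt{E/2}\,(\mathbf A-\mathbf B)$, and let $\mathcal N=|\mathbf A|^2+|\mathbf B|^2$. The condition $J=0$ reads $|\mathbf A|=|\mathbf B|$. We work near the motion in which $q_1$ and $q_2$ describe circles in opposite senses:
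$$\mathbf A=e^{i(\vartheta+\varphi)}\Big(\sqrt{\mathcal N/2-|a|^2},\;a\Big),\qquad\mathbf B=e^{i(\vartheta-\varphi)}\Big(\bar b,\;\sqrt{\mathcal N/2-|b|^2}\Big).$$
The angle $\vartheta$ drops out. Up to a constant factor and an exact form, the canonical one-form is $\mathcal N\,d\varphi+|a|^2d\arg a+|b|^2d\arg b$.

With $\epsilon=2/(3\sqrt E)$, the equation $H=E$ becomes $\mathcal N=2+\epsilon\Pi(\mathbf A+\mathbf B)-2/E$. No side vanishes on the orbit $a=b=0$. Near it we can therefore solve analytically for $\mathcal N=2+\epsilon\Pi_\epsilon(a,b,\varphi)$. With $\varphi$ as time, the motion on $\Sigma_E$ has Hamiltonian $-\epsilon\Pi_\epsilon$. The symmetry $q_1\mapsto-q_1$ makes $\Pi_\epsilon$ invariant under $(a,b,\varphi)\mapsto(-a,-b,\varphi+\pi/2)$.

For $u>v$, the mean over $\varphi$ of $|\sqrt u\,e^{i\varphi}+\sqrt v\,e^{-i\varphi}|$ is
$$\Phi(u,v)=\sqrt u\,F(v/u),\qquad F(x)=\sum_{n\ge0}\binom{1/2}{n}^2x^n,\qquad x(1-x)F''+F'=\tfrac14F. \tag{17}$$
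Hence the mean of $\Pi_0$ is the even function
$$\begin{aligned}
G={}&\Phi\big(2-2|a|^2,\;2|b|^2\big)\\
&+\sum_\pm\Phi\Big(\tfrac32-|b|^2\pm\sqrt{3(1-|b|^2)}\operatorname{Re}b,\;\;\tfrac12+|a|^2\pm\sqrt{3(1-|a|^2)}\operatorname{Re}a\Big).
\end{aligned} \tag{18}$$

Write $a=a_1+ia_2$ and $b=b_1+ib_2$. The quadratic part of $-G$ is
$$t_1a_2^2+t_2b_2^2+V_{11}a_1^2+2V_{12}a_1b_1+V_{22}b_1^2 .$$
With $F$ and its derivatives evaluated at $1/3$, the coefficients are
$$\begin{aligned}
t_1&=\tfrac1{\sqrt2}-2\sqrt{\tfrac23}\,F'\approx0.28,&\quad t_2&=\sqrt{\tfrac23}\big(F-\tfrac23F'\big)-\tfrac1{\sqrt8}\approx0.39,\\
V_{11}&=t_1-2\sqrt{\tfrac23}\,F''\approx0.21,& V_{12}&=\sqrt{\tfrac23}\big(F'+\tfrac23F''\big)\approx0.24,\\
V_{22}&=t_2+\sqrt{\tfrac23}\big(\tfrac12F-\tfrac23F'-\tfrac29F''\big)\approx0.68.
\end{aligned}$$
The terms $n\le5$ of (17), with a geometric bound on the tail, give $F=1.0852$ and $F'=0.2620$ to within $10^{-4}$. The differential equation then gives $F''=0.042$ to within $10^{-3}$. Each displayed value is thus correct to within $0.01$.

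It follows that the quadratic form is positive definite, so the origin is elliptic. Its squared frequencies are proportional to the eigenvalues of $\operatorname{diag}(t_1,t_2)V$. The same bounds give $\operatorname{tr}^2/\det>8$ for this matrix. A 1:2 resonance would require the value $25/4$, so there is no resonance of order three.

### B. Non-degeneracy and invariant tori

It remains to exclude resonances of orders two and four, and to show that the quartic Birkhoff term is a non-degenerate quadratic form in the actions. We use Chudnovsky's theorem [12]: for an algebraic parameter $0<x<1$, the complete elliptic integrals $\mathbf K/\pi$ and $\mathbf E/\pi$ are algebraically independent. Since
$$F=\frac2\pi\big(2\mathbf E-(1-x)\mathbf K\big),\qquad F'=\frac{\mathbf E-(1-x)\mathbf K}{\pi x},$$
the numbers $F_0=F(1/3)$ and $F_1=F'(1/3)$ are algebraically independent.

By the differential equation in (17), each Taylor coefficient of the sum in (18) is a linear form in $(F_0,F_1)$ with algebraic coefficients. The first term of (18) has algebraic Taylor coefficients. Regard $(F_0,F_1)$ as free parameters, and consider the following property of the Taylor polynomial of $G$ of degree four:

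> A complex linear canonical change brings the quadratic part to $\nu_1u_1v_1+\nu_2u_2v_2$, with $k\cdot\nu\ne0$ for integer $k$ with $|k_1|+|k_2|=2$ or $4$. The quartic monomials that depend only on $u_1v_1$ and $u_2v_2$ make up a non-degenerate quadratic form in these two products.

Since $G$ has no cubic terms, this form is the quartic Birkhoff term. The property does not depend on the choice of the diagonalizing change.

At $(F_0,F_1)=(0,0)$ only the first term of (18) remains. With $I_a=|a|^2$ and $I_b=|b|^2$, it is
$$\sqrt2\left(1-\tfrac12I_a+\tfrac14I_b-\tfrac18I_a^2+\tfrac18I_aI_b+\tfrac1{64}I_b^2+\cdots\right).$$
Its resonances have orders divisible by three, and its Hessian determinant in the actions is $-3/64$. So the property holds at $(0,0)$. The eigenvalues are simple, so it also holds nearby, and in particular at some algebraically independent pair.

There is an automorphism of the field $\mathbb C$ that fixes the algebraic numbers and takes this pair to the true $(F_0,F_1)$. The property consists of polynomial equations and inequations with algebraic coefficients, and the automorphism preserves these. Hence it holds for the true $G$.

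We now apply Arnold's theorem for properly degenerate systems [13].

> Let $H_0(Y)+\epsilon f(Y,\varphi,z;\epsilon)$ be real-analytic, with $f$ bounded on a fixed complex domain and $H_0''\neq0$. Suppose that the $\varphi$-mean of $f$ has an elliptic equilibrium at $z=0$, with no resonance up to order four and with a non-degenerate quartic Birkhoff term, uniformly in $Y$ and $\epsilon$. Then for each small $r$ and all $\epsilon<\epsilon_0(r)$, quasi-periodic invariant tori fill at least half of the region $|z|<r$.

As in (15), we take the Hamiltonian $\frac12(Y-\epsilon\Pi_\epsilon)^2$ with $1\le Y\le2$ and $z=(a,b)$. Its mean perturbation is even in $z$ and equals $-YG+O(\epsilon)$, so the hypotheses hold. Forgetting $Y$, we obtain tori in $\Sigma_E$ that fill a fixed proportion of the region $|z|<r$, with $r$ independent of $E$.

In the scaled variables the Liouville volume of this region has a positive limit. The total volume of $\Sigma_E$ has a finite limit, by the density computed next. This proves the first assertion of Theorem 3.

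### C. The Lyapunov exponent

Integrating $\delta(H-E)\delta(J)$ over the momenta gives a density on $q\in\mathbb R^4$ proportional to $|q|^{-1}\sqrt{E-U(q)}$. An $\varepsilon$-neighborhood of the collisions has measure $O(\varepsilon^2)$, while a colliding orbit spends a time of order at least $\varepsilon$ in it. Hence almost no orbit has a collision.

By (16), a variation $\xi$ of the position obeys $\ddot\xi=-2\xi+\frac23\Pi''\xi$, where $\|\Pi''\|\le2\sum_j1/r_j$. Therefore
$$\frac{d}{dt}\log\sqrt{|\dot\xi|^2+2|\xi|^2}\le\frac{\sqrt2}{3}\sum_j\frac1{r_j}.$$
The ergodic theorem and the symmetry between the three sides give $\int\lambda\,d\mu_E\le\int|q_1|^{-1}d\mu_E$.

As $E\to\infty$, the density of $\varrho=|q|/\sqrt E$ tends to $\frac{16}{\pi}\varrho^2\sqrt{1-\varrho^2}$, and $q/|q|$ becomes uniform on the three-sphere and independent of $\varrho$. In this limit the mean of $1/\varrho$ is $16/(3\pi)$. The ratio $|q_1|^2/|q|^2$ is uniform on $[0,1]$, so the mean of $|q|/|q_1|$ is $2$. Dominated convergence gives the stated bound and completes the proof of Theorem 3. ∎

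## V. Summary and Discussion

At low energy, all but an exponentially small fraction of the trajectories of the three-mass system either rotate forever or keep a bounded orientation forever. The second kind occupies a fraction close to $0.65\sqrt{E/E_s}$. The exponent of the mean square angular displacement is exactly $2$ on a whole interval of energies, so the microcanonical exponent can become anomalous only above a positive threshold.

Two features of the system make the exponential bound possible in three degrees of freedom. The ratio $\sqrt2$ is badly approximable, which leaves a single resonance and an integrable normal form at every order. In addition, the quartic normal form is convex on the energy surface, which keeps the Hessian non-singular up to the separatrix.

The thresholds in the theorems are not given numerically, and the results do not reach the Lévy-walk window of [1]. We have not proved that the exceptional set contains chaotic orbits. At high energy we have shown that the regular fraction is bounded below, but not that it tends to one. That question concerns the averaged Hamiltonian (18), which has two degrees of freedom and no small parameter. Any chaos in it would appear in the full system only on times of order $\sqrt E$. The decay of the Lyapunov exponent seen in [2] therefore does not by itself show that the chaotic fraction vanishes.

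## Appendices

### A. The remainder of the normal form

We follow the iterative averaging method of Neishtadt and Pöschel [14], keeping $J$ as a variable of degree two. Under $H_2=N+\sqrt2I$, the monomial
$$\alpha^{a}\bar\alpha^{a'}\beta^{b}\bar\beta^{b'}\sigma^{n}\bar\sigma^{n'}J^{m}$$
has frequency $k_1+\sqrt2k_2$, where $k_1=a-a'-b+b'$ and $k_2=n-n'$. We call it resonant if $k_1=k_2=0$, in which case its degree is even. A non-resonant monomial of degree at most $D$ satisfies
$$|k_1+\sqrt2k_2|=\frac{|k_1^2-2k_2^2|}{|k_1-\sqrt2k_2|}\ge\frac1{2D}.$$

First remove the non-resonant terms through degree seven by ordinary Birkhoff steps. The generators of degrees three and four do not contain $J$, so this moves the amplitudes and $\theta$ by $O(E)$. Next divide the amplitudes by $\sqrt E$, and $J$ and $H$ by $E$. Let $\|f\|_r$ be the sum over all monomials of $|\text{coefficient}|\,r^{\text{degree}}$, and fix a large $r_0$. Then
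$$H=H_2+g_0+f_0,\qquad g_0=Eh_4+E^2h_6,\qquad\|f_0\|_{r_0}=O(E^3),$$
with fixed resonant polynomials $h_4$ and $h_6$.

Set $d=C_1\sqrt E$ and $D=2r_0/d$. Suppose that $H=H_2+g_0+g+f$ at a radius $r\in[r_0-1,r_0]$, with $g$ resonant and $\|g\|_r+2\|f\|_r\le2\|f_0\|_{r_0}$. Split $f$ into its resonant part $f^{\rm res}$ and its non-resonant parts $f^{\le}$ and $f^{>}$, of degree at most $D$ and greater than $D$.

Solve $\{H_2,X\}=-f^{\le}$, so that $\|X\|_r\le2D\|f\|_r$. The time-one map of $X$ replaces $g$ by $g+f^{\rm res}$, and $f$ by
$$f_+=f^{>}+\int_0^1\{g_0+g+f-(1-\tau)f^{\le},X\}\circ\phi_X^\tau\,d\tau .$$
We have $\|f^>\|_{r-d}\le e^{-2}\|f\|_r$. At radius $r-d/2$, the bracket with the polynomial $g_0$ is at most $CEd^{-1}\|X\|_r$, and the other brackets are at most $CE^3d^{-2}\|X\|_r$. Since $d^{-2}\|X\|_r=O(E^{3/2})$, composition with the flow costs at most a factor of two at radius $r-d$. Thus
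$$\|f_+\|_{r-d}\le\left(e^{-2}+CEd^{-2}+CE^3d^{-3}\right)\|f\|_r\le\tfrac12\|f\|_r,$$
provided $C_1$ is large and $E$ is small.

After $\lfloor1/d\rfloor$ steps the remainder is $O(e^{-c_0/\sqrt E})$, and so is its derivative in $J$ on a smaller domain. The accumulated resonant correction is $O(E^4)$ in unscaled variables. These steps move the scaled amplitudes and $\theta$ by $O(E^3d^{-2})=O(E^2)$ in total. Every generator is invariant under $S$ and $R$ and odd under $T$, so the transformation commutes with all three.

At $J=0$, a resonant monomial invariant under $S$ is a product of powers of $|\alpha|^2$, $|\beta|^2$, $I$, and either $(\alpha\beta)^3$ or its conjugate. The symmetry $RT$ conjugates $\alpha\beta$, and $T$ exchanges $|\alpha|^2$ with $|\beta|^2$. The symmetrized monomials are therefore polynomials in $(N,I,\Lambda,Q)$.

For bounded complex values of these four scaled variables, the quantities $(N\pm\ell)/2$ are bounded. So are $(\alpha\beta)^3$ and $(\bar\alpha\bar\beta)^3$, which are the roots of $t^2-2Qt+P^3$. For $r_0$ large, the norm thus controls the series on the polydisc of the Proposition.

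Finally, the $J$-derivative of the resonant part at $J=0$ is even under $RT$ and odd under $T$, so it is divisible by $\ell$. On the complex domain it equals $-\ell+O(E^2)$. By the maximum principle it is $-\ell(1+O(E))$, which gives (3).

### B. Coefficients of the normal form

Expand $|\rho+\omega^j\zeta|=(\rho+\omega^j\zeta)^{1/2}(\rho+\bar\omega^j\bar\zeta)^{1/2}$ binomially and sum over $j$. This gives
$$\begin{aligned}
U={}&s^2+|\zeta|^2-\frac{|\zeta|^2}{2\rho}-\frac{\zeta^3+\bar\zeta^3}{8\rho^2}-\frac{|\zeta|^4}{32\rho^3}+\frac{5|\zeta|^2(\zeta^3+\bar\zeta^3)}{128\rho^4}\\
&+\frac{21(\zeta^6+\bar\zeta^6)-4|\zeta|^6}{512\rho^5}+O(|\zeta|^7).
\end{aligned} \tag{19}$$

*Degree four.* The cubic potential is $\frac12s|\zeta|^2-\frac14\operatorname{Re}\zeta^3$. In second-order perturbation theory, a harmonic $f_\nu$ of its force, acting on a mode of frequency $\nu_0$, contributes $-\frac12\langle|f_\nu|^2\rangle/(\nu_0^2-\nu^2)$. Along the linear motion $\zeta=\alpha+\beta$ and $\langle s^2\rangle=I/\sqrt2$. The contributions are:

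| Term | Contribution |
|---|---|
| kinetic term in (1) | $\frac12\ell^2$ |
| mean quartic potential | $-\frac{1}{2\sqrt2}NI-\frac1{32}(N^2+2P)$ |
| force $-\frac12\zeta\bar\zeta$ on $s$ | $-\frac1{16}N^2+\frac18P$ |
| force $\frac34\bar\zeta^2$ on $\zeta$ | $\frac3{32}N^2-\frac{21}{16}P$ |
| force $-s\zeta$ on $\zeta$ | $-\frac1{4\sqrt2}NI$ |

Their sum is $\frac12\ell^2-\frac54P-\frac{3}{4\sqrt2}NI$, which is the quartic term of (4).

*Degree six.* By Appendix A, $h_6=h_*+\gamma[(\alpha\beta)^3+(\bar\alpha\bar\beta)^3]$ at $J=0$. We find $\gamma$ from the stationarity of the action, in the manner of the averaged Lagrangian method [15]. Treat barred and unbarred variables as independent. In the Birkhoff variables, consider the complex loop
$$\alpha=\varepsilon e^{it},\qquad\beta=\varepsilon e^{-it},\qquad\bar\alpha=\bar\beta=\sigma=\bar\sigma=0 .$$
The polynomial $h_4$ vanishes to second order on this loop, so the loop solves Hamilton's equations up to $O(\varepsilon^5)$. Its mean action is
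$$\frac1{2\pi}\oint(p\,dq-H\,dt)=-\gamma\varepsilon^6+O(\varepsilon^7),$$
and this number is unchanged on returning to the original variables.

The substitution $\varepsilon\mapsto\omega\varepsilon$ acts on the loop as $S$. In the original variables the loop therefore has the form
$$\zeta=\varepsilon z+O(\varepsilon^4),\qquad\bar\zeta=\varepsilon^2\eta+O(\varepsilon^5),\qquad s=\varepsilon^3s_3+O(\varepsilon^6),$$
where $z=2\cos t$. The function $\eta$ is quadratic in $e^{\pm it}$ and so contains only even harmonics. The equations of motion give
$$\begin{aligned}
\ddot\eta+\eta&=\tfrac34z^2,&\qquad\eta&=2-\tfrac14z^2,\\
\ddot s_3+2s_3&=-f,& f&=\tfrac12z\eta+\tfrac14z^3=\tfrac{11}4\cos t+\tfrac14\cos3t .
\end{aligned}$$
Thus $s_3=-\frac{11}4\cos t+\frac1{28}\cos3t$.

Dropping the $O(\varepsilon^4)$ corrections, and taking the momenta from the velocities, changes the action by only $O(\varepsilon^8)$. So $\gamma$ is the coefficient of $\varepsilon^6$ in the mean of $-\mathcal L$ on the truncated loop, where
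$$\mathcal L=\tfrac12\big(\dot s^2+\dot\zeta\dot{\bar\zeta}\big)+\frac{(\bar\zeta\dot\zeta-\zeta\dot{\bar\zeta})^2}{8(\rho^2+\zeta\bar\zeta)}-U$$
is the reduced Lagrangian at $J=0$. There are three contributions. The terms containing $s_3$ give
$$\tfrac12\langle s_3f\rangle=-\tfrac{423}{224}.$$
Since $\eta\dot z-z\dot\eta=-\frac92\sin t-\frac12\sin3t$, the second term of $\mathcal L$ gives
$$-\tfrac18\langle(\eta\dot z-z\dot\eta)^2\rangle=-\tfrac{41}{32}.$$
With $\langle z^2\rangle=2$, $\langle z^4\rangle=6$ and $\langle z^6\rangle=20$, the remaining terms of (19) give
$$\Big\langle-\tfrac18\eta^3-\tfrac1{32}z^2\eta^2+\tfrac5{128}z^4\eta+\tfrac{21}{512}z^6\Big\rangle=\frac{-63-13+35+105}{128}=\frac12 .$$
The sum is $\gamma=-299/112$, so the coefficient of $Q$ is $-299/56$. This completes the proof of the Proposition. ∎

When the actions are scaled so that the quartic terms agree, the sextic term printed in the arXiv version of [2] gives $-9001/1792\approx-5.02$ in place of $-299/56\approx-5.34$. That term also contains a non-zero multiple of $I^3$. Such a multiple cannot be present, because the motion with $\zeta\equiv0$ is exactly harmonic. The correction changes the size of the islands but not their arrangement.
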